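# Iterated protocols for distillation of GHZ states up to the separability threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many iterations of a two-copy protocol are needed to distill Greenberger-Horne-Zeilinger (GHZ) states from white noise. For three qubits, entanglement survives up to the noise strength $\lambda_*=4/5$. We give a schedule of two fixed unitaries that reaches infidelity $\varepsilon$ for every $\lambda\le\lambda_*-\delta$ within $(\tfrac12+o(1))\log_2^2(1/\delta)+2\log_2\log_2(1/\varepsilon)$ iterations. Its cost in input copies is quasi-polynomial in $1/\delta$, whereas the known procedure that reaches the threshold has exponential cost. We prove that this number of iterations is optimal up to a constant factor, even if each iteration is an arbitrary post-selected separable operation. We also prove that no fixed sequence of unitaries works on the whole interval $\lambda<\lambda_*$. The results hold for any fixed number $N\ge3$ of parties.

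## 1. Introduction

Distillation becomes more expensive as a state approaches the separable set. For two qubits the growth is mild. The fidelity $1/2$ is a repelling fixed point of the recurrence of Bennett et al. [1], so one protocol works for all entangled Werner states, and it needs $O(\log(1/\delta))$ iterations at distance $\delta$ from the threshold. The same question arises for GHZ states, which are a resource for multi-user tasks such as conference key agreement [2].

The standard GHZ recurrence alternates two parity checks and is due to Murao et al. [3]. Rozgonyi, Széchenyi, Kálmán and Kiss [4] trained the local unitary of a two-copy protocol variationally, and reported a critical white-noise strength of about $0.79$ for three qubits. They later proved quadratic error suppression for an explicit alternating scheme [5] and extended it to $N$ parties [6]. The numerically determined three-qubit threshold of that scheme is about $0.75$. Changing the order of the checks can enlarge the purification regime. This was observed numerically by Aschauer, Dür and Briegel [7], and several adaptive orderings are discussed in [8].

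The ultimate limit was found by Dür, Cirac and Tarrach [9,10]: the three-qubit state is distillable for $\lambda<4/5$ and fully separable otherwise. Their procedure uses the same check many times and then passes to Bell pairs. As we show below, it consumes $e^{\Omega(1/\delta)}$ copies at $\lambda=4/5-\delta$.

In this paper, we reach every noise strength below the threshold within the architecture of [4], using $e^{O(\log^2(1/\delta))}$ copies at fixed target fidelity. We then show that $\Omega(\log^2(1/\delta))$ iterations are necessary, so no further training of the unitaries can improve this scaling. In particular, iterated two-copy distillation near the threshold has polynomial cost for two parties and superpolynomial cost for three or more.

## 2. Setup

We fix $N\ge3$ and write $q=2^{N-1}$. All constants may depend on $N$. Let $\mathbf 0=0\dots0$ and $\mathbf 1=1\dots1$, and let $\bar x$ be the complement of the bit string $x$. The input is
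$$
\rho(\lambda)=(1-\lambda)|\mathrm{GHZ}\rangle\langle\mathrm{GHZ}|+\frac{\lambda}{2^N}I,\qquad |\mathrm{GHZ}\rangle=\frac{|\mathbf 0\rangle+|\mathbf 1\rangle}{\sqrt2}.
$$
It is fully separable exactly when $\lambda\ge\lambda_*=q/(q+1)$ [10]. We write $\mathcal F$ for the fidelity of the normalized output to the GHZ state. Separable states have $\mathcal F\le1/2$.

One iteration of the architecture of [4] has three steps. (1) The parties take two copies of the current state. (2) Party $j$ applies a unitary $U_j$ to its two qubits and measures the second one. (3) The first copy is retained if every outcome is zero. The Kraus operator is
$$
K=K_1\otimes\dots\otimes K_N,\qquad K_j=(I\otimes\langle0|)U_j,\qquad K_jK_j^\dagger=I .
$$
We abbreviate $\mathcal K(Y)=KYK^\dagger$.

For the lower bound we allow more. A *separable iteration* is any finite sum $\mathcal E$ of maps $\mathcal K$, with arbitrary linear maps $K_j:\mathbb C^2\otimes\mathbb C^2\to\mathbb C^2$. A $k$-iteration protocol produces the unnormalized states $\rho_{t+1}=\mathcal E_t(\rho_t\otimes\rho_t)$ for $t<k$. This includes all two-to-one LOCC steps, with ancillas, twirling and any acceptance rule. The maps may depend on $\lambda$, and the success probability may be arbitrarily small.

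"Separable" always means fully separable among the $N$ parties. We write $A\le B$ if $B-A$ is positive semidefinite, and $A\preceq B$ if $B-A$ is separable. Define
$$
D=|\mathbf 0\rangle\langle\mathbf 0|+|\mathbf 1\rangle\langle\mathbf 1|,\qquad \Xi=|\mathbf 0\rangle\langle\mathbf 1|+|\mathbf 1\rangle\langle\mathbf 0|,\qquad T=I+\Xi .
$$
Then
$$
\rho(\lambda)\propto D+T-\eta_{\rm in}I,\qquad \eta_{\rm in}=\frac{(q+1)(\lambda_*-\lambda)}{q(1-\lambda)} . \tag{1}
$$
We use three elementary facts.

**(F1)** Put $\psi(a)=|0\rangle+a|1\rangle$. Then $T$ is the average of the projectors onto the unnormalized vectors $\psi(a_1)\otimes\dots\otimes\psi(a_N)$, taken over $|a_j|=1$ with $\prod_ja_j=1$. The condition $\prod_j a_j=-1$ gives $I-\Xi$ instead. Hence $0\preceq T\preceq2I$.

**(F2)** Every Hermitian $Y$ obeys $\pm Y\preceq4^N\|Y\|I$. Indeed, $I\pm P$ is separable for every Pauli product $P$.

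**(F3)** Call $W\neq0$ a *witness* if its expectation is nonnegative in all product vectors. If a separable $Y$ does not satisfy $Y\succeq\kappa I$ for any $\kappa>0$, a supporting hyperplane gives a witness with $\operatorname{Tr}WY=0$. A witness cannot vanish on a tensor product of local bases, orthogonal or not. The sum of the corresponding projectors is an invertible local image of $I$, which is an interior point of the separable cone by (F2).

## 3. Scheduling Algorithm

All parties apply the same unitary, chosen in each iteration from
$$
U_Z=\mathrm{CNOT},\qquad U_X=(H\otimes I)\,\mathrm{CNOT}\,(H\otimes H),
$$
where $H$ is the Hadamard gate and the first qubit is the control. These are the two checks of [3], with a single accepted outcome as in [5,6]. They square the density matrix entrywise in the $Z$ and the $X$ basis, respectively.

Label the GHZ basis by a bit-flip pattern $a\in\mathbb F_2^{N-1}$ and a phase bit $s$. On GHZ-diagonal inputs the checks act as follows:

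- $U_Z$ requires $a_1=a_2$ and returns $(a_1,s_1+s_2)$.
- $U_X$ requires $s_1=s_2$ and returns $(a_1+a_2,s_1)$.

In each case, all matching pairs are accepted with the same probability.

Normalize the state by $\rho_{\mathbf{00}}=\rho_{\mathbf{11}}=1$. Its other nonzero entries are then
$$
\rho_{\mathbf{01}}=\rho_{\mathbf{10}}=u,\qquad \rho_{xx}=v,\qquad \rho_{x\bar x}=d\qquad(x\ne\mathbf 0,\mathbf 1).
$$
The labels $(0,s)$ have weights $1\pm u$, and the labels $(a,s)$ with $a\neq0$ have weights $v\pm d$. Initially $d=0$, $u+v=1$ and $u/v=q(1-\lambda)/\lambda$.

The check $U_Z$ maps $(u,v,d)$ to $(u^2,v^2,d^2)$. The check $U_X$ gives
$$
\begin{aligned}
u'&=\big[2u+2(q-1)vd\big]/\mathcal N,\\
v'&=\big[2v+2ud+(q-2)(v^2+d^2)\big]/\mathcal N,\\
d'&=\big[2d+2uv+2(q-2)vd\big]/\mathcal N,
\end{aligned}\tag{2}
$$
where $\mathcal N=1+u^2+(q-1)(v^2+d^2)$. Positivity ensures $0\le d\le v$ throughout.

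The quantity to be amplified is the *margin* $g=\ln(u/v)$, which vanishes at the threshold. The check $U_Z$ doubles $g$ but squares the coherence $u$. The check $U_X$ nearly doubles a small $u$, at a cost of order $u$ in the margin. We therefore restore the coherence only up to a level that the current margin can afford.

Given a small $\delta>0$, let
$$
L=\log_2(1/\delta),\qquad h_j=\frac{2^j\delta}{6qL},
$$
and let $J$ be the least integer with $2^J\delta\ge\ln(1000q)$. The schedule is computed in advance from Eq. (2), for the input $\lambda=\lambda_*-\delta$:

1. Set $j=0$.
2. Apply $U_Z$ once, and repeat it until $u<h_j$.
3. Apply $U_X$ until $u\ge h_j$.
4. If $j<J$, increase $j$ by one and return to step 2.
5. Apply $U_X$ another $t$ times, where $5\le2^tu<10$.
6. Apply the pair $U_Z,U_X$ a total of $\lceil\log_2\log_2(1/\varepsilon)\rceil$ times.

## 4. Results

We treat three classes in turn: (a) the schedule above, (b) unitaries fixed independently of the noise, and (c) arbitrary separable iterations.

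### 4.1. Scheduled protocol

**Theorem 1.** *For sufficiently small $\delta$ and all $\varepsilon\le1/4$, the schedule has*
$$
k=\tfrac12L^2+O(L\log L)+2\log_2\log_2(1/\varepsilon)
$$
*iterations, and it gives $\mathcal F\ge1-\varepsilon$ for every $\lambda\in[0,\lambda_*-\delta]$. On average it consumes at most $2^{(N+1)k}$ inputs.*

*Proof.* We first take $\lambda=\lambda_*-\delta$. The initial values satisfy $1/2\le u\le3/4$ and $g\ge4\delta$, the latter because $-dg/d\lambda=1/(\lambda(1-\lambda))\ge4$. Also $J=L+O(1)$ and $h_J=\Theta(1/L)$.

*Steps 1–4.* For $d\le v\le u\le h_J$, Eq. (2) gives
$$
\tfrac32u\le\frac{2u}{1+2qu^2}\le u'\le3u,\qquad \frac{v'}{u'}\le\frac vu(1+qu). \tag{3}
$$
So one application of $U_X$ lowers $g$ by at most $qu$. The values of $u$ at which $U_X$ is applied in cycle $j$ grow geometrically and stay below $h_j$. Their sum is at most $3h_j$, so the cycle loses at most $3qh_j=2^j\delta/(2L)$ of margin.

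Step 2 at least doubles $g$. By induction, cycle $j$ ends with
$$
h_j\le u\le3h_j,\qquad g\ge2^j\delta\Big(4-\frac{j+1}{2L}\Big)\ge2^j\delta .
$$
The same bound on $g$ holds during step 3, which justifies the assumption $v\le u$ in Eq. (3).

Step 2 takes $O(\log L)$ iterations for $j=0$ and one iteration for $j\ge1$. It leaves $u\ge h_j^2/4$. The product of the factors $1+2qu^2$ over a cycle is bounded, so step 3 takes at most $\log_2(1/h_j)+O(1)=L-j+O(\log L)$ iterations. The sum over $j$ is $\frac12L^2+O(L\log L)$.

*Step 5.* Now $v\le u/(1000q)$ and $u=\Theta(1/L)$, so $t=O(\log L)$. Put $n=2^t$. All $n$ merged copies must have the same phase bit, so the odds of $s=1$ are
$$
\left(\frac{1-u+(q-1)(v-d)}{1+u+(q-1)(v+d)}\right)^{n}\le(1-u)^n\le e^{-5}.
$$
Given $s=0$, each copy has $a\ne0$ with probability at most $2qv$. The output therefore has $a\neq0$ with probability at most $2qnv\le0.02$. It follows that $r=(1-\mathcal F)/\mathcal F\le1/12$.

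*Step 6.* Quadratic suppression is known [5,6], but we need an explicit constant. Measure weights relative to the label $(0,0)$. Write $r=r_1+r_2$, where $r_1$ is the weight of $(0,1)$ and $r_2$ is the total weight with $a\ne0$.

After $U_Z$ we have $r_1'\le2r_1$ and $r_2'\le r_2^2$. A faulty output of $U_X$ comes either from two faulty inputs, or from one faultless input and one with $a\ne0$. Hence
$$
r''\le(r_1'+r_2')^2+2r_2'\le6r^2 .
$$
The number $6r\le1/2$ is thus at least squared by each pair of iterations, and step 6 ends with $r\le\varepsilon$.

*Smaller noise.* We show that the fidelity of any schedule decreases with $\lambda$. Each of the $2^k$ inputs has, with probability $\lambda$, a uniformly random label, and otherwise the zero label. Let $E$ be the set of randomized inputs.

Collect the $i$th label bits of all inputs into a binary vector, for $i=1,\dots,N$. The checks require this vector to lie in a linear code $\mathcal C_i$, and the $i$th output bit is a linear functional $\varphi_i$ on that code. Let $\mathcal C_i(E)$ be the subcode supported in $E$. Conditioned on success, $E$ has probability proportional to
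$$
\left(\frac{\lambda}{2^N(1-\lambda)}\right)^{|E|}\prod_i|\mathcal C_i(E)| .
$$
This distribution is log-supermodular, because $\mathcal C_i(E)+\mathcal C_i(E')\subseteq\mathcal C_i(E\cup E')$ and $\mathcal C_i(E)\cap\mathcal C_i(E')=\mathcal C_i(E\cap E')$.

Given $E$, the fidelity is $f(E)=2^{-\nu(E)}$, where $\nu(E)$ counts the $\varphi_i$ that are nonzero on $\mathcal C_i(E)$. So $f$ decreases with $E$. The FKG inequality [11] states that an increasing and a decreasing function have nonpositive covariance under a log-supermodular distribution. Therefore
$$
\frac{d\mathcal F}{d\ln(\lambda/(1-\lambda))}=\operatorname{Cov}(f,|E|)\le0 .
$$

*Cost.* The success probability of an iteration is the sum of the squared diagonal entries of the normalized state in the $Z$ or $X$ basis, which is at least $2^{-N}$. Storing successful outputs, one spends on average at most $2^{N+1}$ states of one level per state of the next. ∎

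For comparison, the procedure of [10] first forms the $n$th entrywise power of the input. It then projects $N-2$ parties onto $|+\rangle$, which leaves a distillable pair only if $(u/v)^n>2^{N-2}$. This forces $n=\Omega(1/\delta)$. The entrywise power lies between $1-u^n$ and $1+u^n$ times its own diagonal, which is separable. Any processing of $n'$ such states thus gives
$$
\mathcal F\le\frac12\left(\frac{1+u^n}{1-u^n}\right)^{n'}.
$$
Reaching $\mathcal F\ge3/4$ requires $n'=e^{\Omega(1/\delta)}$. Theorem 1 replaces this by $e^{O(\log^2(1/\delta))}$.

The schedule also applies to known inputs with coherent or mixed errors. Suppose that
$$
\Delta=\min_{x\ne\mathbf 0,\mathbf 1}\big(|\rho_{\mathbf{01}}|^2-\rho_{xx}\rho_{\bar x\bar x}\big)>0 .
$$
The CNOT-X iteration of [5], with $K_j=|0\rangle\langle01|+|1\rangle\langle10|$, produces the entries $\rho_{xy}\rho_{\bar x\bar y}$. Random local phases with zero sum [10] then remove all off-diagonal entries except $|\rho_{\mathbf{01}}|^2\,\Xi$. Adding $(1-|\rho_{\mathbf{01}}|^2)T$ and a nonnegative diagonal operator gives $D+T-\Delta I$. Both additions amount to mixing with separable states. By Eq. (1), $O(\log^2(1/\Delta)+\log\log(1/\varepsilon))$ iterations then suffice.

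### 4.2. Fixed protocols

The schedule depends on $\delta$. To see that it must, we classify the iterations that keep the threshold state on the boundary of the separable set.

For a product operator $K$ with $K_jK_j^\dagger=I$, define
$$
\kappa(K)=\max\{\kappa:\ \mathcal K(T\otimes T)\succeq\kappa I\}\ge0 .
$$
Let $\mathcal R$ be the compact set of those $K$ which, up to local unitaries on the output, have one of the following forms:

- **Parity type:** all $K_j=|0\rangle\langle00|+|1\rangle\langle11|$, or all $K_j=|0\rangle\langle01|+|1\rangle\langle10|$.
- **Discarding type:** all $K_j=\langle e_j|\otimes I$, or all $K_j=I\otimes\langle e_j|$, with unit vectors $e_j$.

**Lemma 1.** *If $\kappa(K)=0$, then $K\in\mathcal R$. Moreover, there are constants $p\geq 1$ and $C_0$ such that $\operatorname{dist}(K,\mathcal R)^p\le C_0\,\kappa(K)$.*

*Proof.* Let $\kappa(K)=0$, and take a witness $W$ that vanishes on $\mathcal K(T\otimes T)$. For $z=(x,y)$ on the torus $|x|=|y|=1$, put $f_j(z)=K_j(\psi(x)\otimes\psi(y))$. Let $P(z_1,\dots,z_N)\ge0$ be the expectation of $W$ in $\bigotimes_jf_j(z_j)$. By (F1), $P$ vanishes on the subgroup
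$$
\Gamma=\{z_1z_2\cdots z_N=(1,1)\}.
$$

At a point of $\Gamma$, the Hessian of $P$ is positive semidefinite and vanishes along $\Gamma$. Shifting the two angles of $z_j$ by $\xi\in\mathbb R^2$ therefore produces a second-order term $Q(\xi)$ that does not depend on $j$.

Fixing the vectors of the other parties turns $W$ into a $2\times2$ matrix $\Omega_j\ge0$ that annihilates $f_j(z_j)$. Write $\wedge$ for the determinant of two vectors. Wherever $f_j\ne0$, the expectation of $\Omega_j$ in a vector $w$ is $\operatorname{Tr}\Omega_j\,|f_j\wedge w|^2/\|f_j\|^2$. Hence
$$
Q(\xi)=\frac{\operatorname{Tr}\Omega_j}{\|f_j\|^2}\,|\xi\cdot\alpha_j(z_j)|^2,\qquad \alpha_j=\big(f_j\wedge x\partial_xf_j,\ f_j\wedge y\partial_yf_j\big).
$$
Since $K_j$ has rank two, the values of $f_j$ span $\mathbb C^2$, and $\alpha_j\not\equiv0$. Any $N-1$ of the $z_i$ are free coordinates on $\Gamma$, so (F3) shows that the trigonometric polynomial $\operatorname{Tr}\Omega_j$ is not identically zero. On a dense open subset of $\Gamma$, the $N$ forms $|\xi\cdot\alpha_j(z_j)|^2$ are thus nonzero and proportional.

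Such a form determines the ratio of the two components of $\alpha_j$ up to complex conjugation. Because $N\ge3$, we can vary $z_j$ in an open set while keeping another $z_i$ fixed. The ratio then takes at most two values on that set. It is a rational function, so it is constant.

Let $k_{ab}=K_j|ab\rangle$. The two components of $\alpha_j$ are
$$
x\,(k_{00}+yk_{01})\wedge(k_{10}+yk_{11}),\qquad y\,(k_{00}+xk_{10})\wedge(k_{01}+xk_{11}).
$$
Suppose the second vanishes identically. Then the direction of $f_j$ is a nonconstant Möbius function of $x$ alone, so $f_j$ is a polynomial in $y$ times an invertible image of $\psi(x)$. This means $K_j=V(I\otimes\langle e|)$, with $V$ unitary and $\|e\|=1$. If the first component vanishes, the copies are exchanged.

Otherwise the components are nonzero and proportional, so both are multiples of $xy$. This gives
$$
k_{00}\wedge k_{10}=k_{01}\wedge k_{11}=k_{00}\wedge k_{01}=k_{10}\wedge k_{11}=0 .
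$$
As the rank is two, one of the pairs $(k_{00},k_{11})$ and $(k_{01},k_{10})$ is independent, and the other pair is zero. These are the two parity types.

The four cases have the distinct real ratios $1{:}0$, $0{:}1$, $1{:}1$ and $1{:}{-1}$. All parties therefore fall in the same case, and $K\in\mathcal R$.

For the second claim we use the Łojasiewicz inequality [12, Cor. 2.6.7]. It states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0)\subseteq g^{-1}(0)$, then $|g|^p\le C_0|f|$ for some $p$ and $C_0$. The separable cone is semialgebraic by the theorems of Carathéodory and Tarski–Seidenberg. Thus $\kappa$ is semialgebraic, and it is continuous by (F2). We take $f=\kappa$ and $g=\operatorname{dist}(\cdot,\mathcal R)$. ∎

**Theorem 2.** *Fix any infinite sequence of iterations in the architecture of [4]. The unitaries may differ between parties and between iterations, but may not depend on $\lambda$. Then there is a $\delta>0$ such that $\mathcal F$ does not converge to one for any $\lambda\in[\lambda_*-\delta,\lambda_*]$.*

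*Proof.* Absorb the output unitaries of each iteration into the next one. As long as the Kraus operators lie in $\mathcal R$, the state is an entrywise power of $\rho(\lambda)$, with parameters $(u^n,v^n,0)$.

If this holds forever, the largest eigenvalue of the normalized state never exceeds $(1+u)/2$. This bounds $\mathcal F$ away from one for every $\lambda>0$.

Otherwise consider the first $K\notin\mathcal R$. At $\lambda=\lambda_*$ its input is proportional to $(2^n-1)D+T$. Its output dominates a multiple of $\kappa(K)I$ in the order $\preceq$, and $\kappa(K)>0$ by Lemma 1. By (F2), the output stays separable for all $\lambda$ near $\lambda_*$, and later iterations cannot entangle it. ∎

For three qubits, the supremum of the critical noise strengths of fixed protocols is therefore $4/5$, and it is not attained.

### 4.3. General iterated protocols

**Theorem 3.** *There is a constant $c>0$ such that, for sufficiently small $\delta$, every protocol with $k\le c\log^2(1/\delta)$ separable iterations gives $\mathcal F\le\frac12+\delta^c$ on the input $\rho(\lambda_*-\delta)$. For every $k$ one also has $1-\mathcal F\ge\frac12(\lambda/2^N)^{2^k}$.*

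Together with Theorem 1, this fixes the minimal number of iterations for infidelity $\varepsilon\le1/4$:
$$
k_{\min}=\Theta\big(\log^2(1/\delta)+\log\log(1/\varepsilon)\big).
$$

To prove it, we decompose the state into simple pieces and show that arbitrary operations face the same trade-off between margin and coherence as $U_Z$ and $U_X$. For $0\le m\le1$ and $0\le\eta\le1/2$, let
$$
S_\eta=T-\eta I,\qquad \tau(m,\eta)=D+mS_\eta .
$$
A *block* with coherence $m$ and margin $\eta$ is an operator $F\tau(m,\eta)F^\dagger$, where $F$ is any tensor product of $2\times2$ matrices. Its *weight* is the operator $mFDF^\dagger$. The following properties are immediate.

- We have $D\le D+mT\le2\tau(m,\eta)$.
- Every separable operator is a sum of blocks with $m=0$, zero weight and any margin.
- The margin of a block can be raised without changing its weight, at the cost of a separable remainder.
- Deleting the term $mF\Xi F^\dagger$ makes a block separable. The deleted term lies between minus and plus the weight.
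- If $\Sigma$ is separable, $\mathcal K(\tau(m,\eta)\otimes\Sigma)$ is a sum of blocks with the same parameters and total weight $\mathcal K(mD\otimes\Sigma)$.

The next lemma says that one iteration barely increases the largest coherence. It also says that a substantial gain in margin costs a product of two weights.

**Lemma 2.** *There are constants $b$ and $C\ge2$ for which the following holds for all small $\mu>0$, with $\theta=1/\ln(1/\mu)$. Let*
$$
\mu\le M\le\mu^{1/2},\qquad 0\le m_1,m_2\le M,\qquad \mu^{b+1}\le\eta_1,\eta_2\le\mu^b,
$$
*and put $\tau_i=\tau(m_i,\eta_i)$ and $\eta=\max(\eta_1,\eta_2)$. For every product operator $K$ we can write $\mathcal K(\tau_1\otimes\tau_2)=B_1+B_2+B_3$. Each $B_i$ is a sum of blocks with coherence at most $(1+4\theta)M$ and with the following parameters.*

| | Margin | Upper bound on the total weight |
|---|---|---|
| $B_1$ | $(1+2\theta)\eta_1$ | $2\,\mathcal K(m_1D\otimes\tau_2)$ |
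| $B_2$ | $(1+2\theta)\eta_2$ | $2\,\mathcal K(\tau_1\otimes m_2D)$ |
| $B_3$ | $C\eta$ | $\mathcal K(m_1D\otimes m_2D)$ |

*Proof.* The claim is symmetric in the two copies and is preserved by local operators on the output. Every $K_j$ is a $2\times2$ matrix times a co-isometry, so we may assume $K_jK_j^\dagger=I$. Separable remainders and smaller margins are harmless, by the properties above.

Set $b=4p+4$. By Lemma 1, either $\kappa(K)\ge\mu^{b-3}$, or $K$ is within $\mu^4$ of $\mathcal R$.

Call copy $i$ *small* if $m_i\le\theta\mu$, and *large* otherwise. A large copy has $m_i\ge\mu^2$. Writing $S_i=S_{\eta_i}$, we obtain from (F1)
$$
\mathcal K(S_1\otimes S_2)\succeq\mathcal K(T\otimes T)-4\eta KK^\dagger. \tag{4}
$$
When copy 2 is small, we use the identity
$$
\begin{aligned}
\tau_1\otimes\tau_2={}&\big[(1-2\theta)D+m_1S_1\big]\otimes D+D\otimes\big[\theta D+m_2S_2\big]\\
&+\big[\theta D\otimes D+m_1m_2S_1\otimes S_2\big].
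\end{aligned}\tag{5}
$$
Its first two terms give blocks of coherence $m_1/(1-2\theta)\le(1+4\theta)M$ and $m_2/\theta\le\mu$. Their weights are $m_1\mathcal K(D\otimes D)$ and $m_2\mathcal K(D\otimes D)$, so they qualify as $B_1$ and $B_2$.

*Case 1: $\kappa(K)\ge\mu^{b-3}$.* If one copy is small, the last term of Eq. (5) has a separable image by Eq. (4), and we are done. If both are large, we use $S_1\otimes D\succeq-\eta I\otimes I$ and its counterpart for the other copy. This gives
$$
\mathcal K(\tau_1\otimes\tau_2)\succeq m_1m_2\Big[\kappa(K)-\eta\Big(4+\frac1{m_1}+\frac1{m_2}\Big)\Big]I .
$$
The bracket is at least $\mu^{b-3}-6\mu^{b-2}\ge0$, so the whole output is separable.

*Case 2: $K$ is near a parity type.* Flipping all qubits of copy 2 leaves $\tau_2$ and $D$ invariant, so it suffices to treat the first parity type. After an invertible local operator on the output,
$$
K_j=|0\rangle\langle00|+|1\rangle\langle11|+|k_j\rangle\langle01|+|k_j'\rangle\langle10| .
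$$
Let $\sigma=O(\mu^4)$ be the largest norm of the vectors $k_j,k_j'$. Direct multiplication gives
$$
\mathcal K(D\otimes D)\succeq D,\qquad \mathcal K(\Xi\otimes\Xi)=\Xi+O(\sigma^{2N}).
$$
The images of $\Xi\otimes I$, $I\otimes\Xi$, $\Xi\otimes D$ and $D\otimes\Xi$ are $O(\sigma^N)$, since every party contributes one factor $k_j$ or $k_j'$. Furthermore,
$$
I+\sigma^2\Lambda\preceq KK^\dagger\preceq2I,
$$
where $\Lambda$ is a rank-one projector $|e\rangle\langle e|$ on one party $j$, tensored with identities.

We claim that $T+\Lambda\succeq c_1I$, with $c_1>0$ independent of $\Lambda$. By compactness, it suffices to exclude a witness vanishing on both $T$ and $\Lambda$. For such a witness, fix vectors $\psi(a_i)$ with $|a_i|=1$ at the other parties. The resulting matrix $\Omega_j\geq 0$ annihilates both $e$ and $\psi(1/\prod_{i\ne j}a_i)$. These vectors are independent for all but at most one value of the product. By continuity $\Omega_j$ always vanishes, which contradicts (F3).

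Using this claim, (F2) and $N\ge3$, we find
$$
\mathcal K(T\otimes T)\succeq(1-\sigma^2)T+\big(c_1\sigma^2-O(\sigma^3)\big)I\succeq T/2 .
$$
Together with Eq. (4), this yields
$$
\mathcal K\big(\theta D\otimes D+m_1m_2S_1\otimes S_2\big)\succeq\theta D+\tfrac12m_1m_2\big(T-16\eta I\big). \tag{6}
$$
The right-hand side is a block with coherence $m_1m_2/(2\theta)\le M$ and weight $\frac12m_1m_2D$, so it qualifies as $B_3$. If one copy is small, Eq. (5) completes the decomposition.

If both copies are large, write $S_1=(1-\eta_1)T+\eta_1\Xi$. Since $\sigma^N\le\mu^2\le m_2$,
$$
m_1\mathcal K(S_1\otimes D)\succeq-O(m_1\eta\sigma^N)I\succeq-O(m_1m_2\eta)I .
$$
The same holds for $m_2\mathcal K(D\otimes S_2)$. Both terms are absorbed into Eq. (6) by replacing $16$ with a larger constant $C$. The remaining term $(1-\theta)\mathcal K(D\otimes D)$ is separable.

*Case 3: $K$ is near a discarding type.* We may take $K_j=\langle e_j|\otimes I+O(\mu^4)$. Put $e=\bigotimes_je_j$ and $w=\langle e|T|e\rangle$. Then $w\ge3/4$, because $|\langle e|\Xi|e\rangle|\le2^{1-N}$. For Hermitian $Y$ of bounded norm,
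$$
\mathcal K(I\otimes Y)=Y+O(\mu^4),\qquad \mathcal K(T\otimes Y)=wY+O(\mu^4).
$$
Consequently $\mathcal K(S_1\otimes Y)=\chi\,\mathcal K(T\otimes Y)+O(\eta_1\mu^4)$, where $\chi=1-\eta_1/w\in[\frac12,1]$. We also have $\mathcal K(T\otimes I)\succeq I/2$ and $\eta_1\le\eta_2/\mu$. By (F2),
$$
\mathcal K(S_1\otimes Y)\succeq\chi\,\mathcal K\big(T\otimes[Y-\zeta I]\big),\qquad\zeta=O(\eta_2\mu^3). \tag{7}
$$

Suppose copy 2 is large. Taking $Y=\tau_2$ gives
$$
\mathcal K(\tau_1\otimes\tau_2)\succeq\mathcal K(D\otimes\tau_2)+\chi m_1\mathcal K\big(T\otimes\tau(m_2,\eta_2+\zeta/m_2)\big).
$$
Here $\zeta/m_2=O(\mu\eta_2)\le2\theta\eta_2$, and the total weight is at most $\mathcal K\big((D+m_1T)\otimes m_2D\big)$. The whole output therefore qualifies as $B_2$.

Suppose copy 2 is small. We use
$$
\begin{aligned}
\tau_1\otimes\tau_2={}&(1-\theta)\,\tau\Big(m_1,\frac{\eta_1}{1-\theta}\Big)\otimes D+D\otimes\big[\theta D+m_2S_2\big]\\
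&+m_1\big[\theta T\otimes D+m_2S_1\otimes S_2\big].
\end{aligned}
$$
The first term gives $B_1$. By Eq. (7) with $Y=S_2$, the image of the last term dominates
$$
m_1\mathcal K\big(T\otimes[\theta D+\chi m_2S_{\eta_2+\zeta}]\big)
$$
in the order $\preceq$. The last two terms thus give blocks with coherence at most $m_2/\theta\le\mu$ and margin at most $\eta_2+\zeta$. Their total weight is at most $\mathcal K\big((D+m_1T)\otimes m_2D\big)$, so they qualify as $B_2$. ∎

*Proof of Theorem 3.* Define $\mu$ by $\mu^{b+2}=\eta_{\rm in}=\Theta(\delta)$, and let $\ell=\ln(1/\mu)=1/\theta$. By Eq. (1) we may take
$$
\rho_0=\tau(\mu,\mu^{b+1})+(1-\mu)T .
$$
Let $k\le c_2\ell^2$, with a small constant $c_2\le1/16$. Put
$$
j_*=\Big\lfloor\frac{\ell}{2\ln C}\Big\rfloor,\qquad M_t=(1+4\theta)^t\mu,\qquad \eta_j(t)=C^j(1+2\theta)^t\mu^{b+1}.
$$
For $t\le k$ and $j\le j_*$ we have $M_t\le\mu^{3/4}$ and $\eta_j(t)\le\mu^b$, so Lemma 2 applies. Also put $\gamma=12^k\mu^{(j_*+1)/2}$. For small enough $c_2$ and $\delta$,
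$$
2^k\gamma\le24^k\,e^{-\ell^2/(4\ln C)}\le\mu . \tag{8}
$$

We construct approximations $A_t$ to $\rho_t$, starting from $A_0=\rho_0$. Each $A_t$ is a sum of blocks with coherence at most $M_t$, sorted into levels $j=0,\dots,j_*$. Blocks of level $j$ have margin $\eta_j(t)$, and their total weight $R_j$ obeys
$$
R_j\le12^t\mu^{j/2}A_t . \tag{9}
$$
At $t=0$ all blocks are in level zero, and Eq. (9) holds. At any time, the weight of a block is at most $2m$ times the block. Hence
$$
R:=\sum_jR_j\le2M_tA_t\le\mu^{1/2}A_t . \tag{10}
$$

For the induction step, expand $A'=\mathcal E_t(A_t\otimes A_t)$ over pairs of blocks and over Kraus operators. Apply Lemma 2 to each term, absorbing the local operators of the two blocks into $K$. For input levels $i$ and $j$, assign $B_1$, $B_2$ and $B_3$ to the levels $i$, $j$ and $\max(i,j)+1$, raising margins where needed. With $R_{-1}=R_{j_*+1}=0$, the new weights satisfy
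$$
\begin{aligned}
R_j'&\le2\,\mathcal E_t(R_j\otimes A_t+A_t\otimes R_j)+\mathcal E_t(R_{j-1}\otimes R+R\otimes R_{j-1})\\
&\le6\cdot12^t\mu^{j/2}A'
\end{aligned}
$$
for $0\le j\le j_*+1$. In particular, $R'_{j_*+1}\le\gamma A'$.

Define $A_{t+1}$ by deleting the $\Xi$ terms from the blocks of level $j_*+1$. These blocks become separable, and we place them in level zero with $m=0$. Then
$$
(1-\gamma)A'\le A_{t+1}\le(1+\gamma)A' .
$$
Since $A'\le2A_{t+1}$, Eq. (9) holds at time $t+1$.

Operator inequalities between positive operators survive tensor products and completely positive maps, as in projective-metric bounds on probabilistic distillation [13]. Therefore
$$
(1-\gamma)^{2^k}\rho_k\le A_k\le(1+\gamma)^{2^k}\rho_k .
$$
Finally, delete the $\Xi$ terms from all blocks of $A_k$. By Eq. (10), the result is a separable operator between $(1-\mu^{1/2})A_k$ and $(1+\mu^{1/2})A_k$. Combining this with Eq. (8), we conclude that
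$$
\mathcal F\le\tfrac12+O(\mu^{1/2}).
$$
Since $\mu=\Theta(\delta^{1/(b+2)})$, the first claim follows.

For the second claim, use $(\lambda/2^N)I\le\rho(\lambda)\le I$. Running the protocol on the input $I$ gives a separable operator $\Sigma$ with $(\lambda/2^N)^{2^k}\Sigma\le\rho_k\le\Sigma$. At least half of the trace of $\Sigma$ lies outside the GHZ state, which gives the bound. ∎

## 5. Conclusion

A suitable ordering of two standard parity checks distills GHZ states at every white-noise strength below the separability threshold. Near the threshold it needs quasi-polynomially many copies, and no sequence of two-to-one separable operations can reduce its number of iterations by more than a constant factor. The obstruction is specific to three or more parties. Apart from discarding a copy, only the $Z$ check keeps the threshold state on the boundary of the separable set, and the coherence that it removes has to be rebuilt slowly.

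Our analysis assumes ideal local operations. The lower bound concerns protocols that retain one qubit per party after each two-copy step. It remains open whether larger intermediate registers allow a polynomial cost, and whether the leading constant $1/2$ in Theorem 1 is optimal.
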